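\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{char}
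\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{III}

\title{Presentations of unramified Galois groups without coprimality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a Galois extension of $\Q$ or $\F_q(t)$ with finite group $\Gamma$. Liu proved that the unramified Galois group of $k$ has a presentation of the form predicted by the non-abelian Cohen--Lenstra heuristics, at every finite level prime to $|\Gamma|$, to the characteristic, and to the number of roots of unity in the base field. We remove all three coprimality conditions. At every finite level, the Galois group over the base field of the maximal extension of $k$ unramified in the narrow sense is a free product of inertia groups modulo one conjugation relation for each factor. These presentations can be chosen to be the truncations of a single presentation of the whole group. Over an arbitrary global base field, we give a sharp bound for the number of further relations that are needed.
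\end{abstract}

\maketitle

\section{Introduction}

The Galois group of the maximal unramified extension of a global field $k$ is known mainly through its quotients. For the pro-$\ell$ quotient, Shafarevich \cite{Sha} and Koch \cite{Koch} bounded the number of relations in terms of the number of generators. The non-abelian Cohen--Lenstra heuristics of Liu, Wood and Zureick-Brown \cite{LWZB} predict a much more precise structure when $k$ is Galois over $Q=\Q$ or $\F_q(t)$.

Put $\Gamma=\Gal(k/Q)$, and let $\mu(Q)$ be the group of roots of unity of $Q$. Let $k^{\#}$ be the maximal unramified extension of $k$ in which the places above $\infty$ split completely and whose Galois group has order prime to
\[
\text{(i) } |\Gamma|,\qquad \text{(ii) } |\mu(Q)|,\qquad \text{(iii) } \Char Q \text{ (if it is not $0$)}.
\]
Suppose that $\infty$ splits completely in $k$ and that $\Char Q\nmid|\Gamma|$. Liu \cite[Theorem~1.1]{Liu} proved that, for each finite set $\calC$ of finite $\Gamma$-groups of order prime to (i)--(iii), there is an isomorphism
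\begin{equation}\label{eq:liu}
\Gal(k^{\#}/k)^{\calC}\simeq \calF_n(\Gamma)^{\calC}\big/\big[r_j^{-1}\gamma(r_j)\big]_{0\le j\le n,\ \gamma\in\Gamma}
\end{equation}
for some $n$ and some $r_0,\dots,r_n$. Here $\calF_n(\Gamma)$ is the free admissible $\Gamma$-group of \cite{LWZB}, the superscript denotes the pro-$\calC$ completion, and the brackets denote the closed normal subgroup generated by the relators.

Liu asks in \cite[\S1.3]{Liu} whether the theory extends to the primes dividing $|\Gamma|$. The statement has to change at these primes: in general $\Gamma$ no longer acts on the Galois group, and genus theory shows that the answer depends on the ramified primes. In this paper we give a presentation that holds at all primes.

Let $Q_\infty^+$ be $\C$ if $Q=\Q$, and $Q_\infty(\sqrt[q-1]{-t})$ if $Q=\F_q(t)$. It is cyclic of degree $|\mu(Q)|$ over $Q_\infty$. We assume that $k$ embeds in $Q_\infty^+$ over $Q$. This is automatic for number fields, and it holds whenever $\infty$ splits completely. Let $k^+$ be the largest Galois extension of $Q$ that contains $k$, is unramified over $k$ away from $\infty$, and embeds in $Q_\infty^+$. Then $\Gal(k^{\#}/k)$ is the largest quotient of $\Gal(k^+/k)$ of order prime to (i)--(iii). We study
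\[
G=\Gal(k^+/Q).
\]
Instead of $\Gamma$-groups we use \emph{groups over $\Gamma$}, that is, groups with a homomorphism to $\Gamma$. They have pro-$\calC$ completions, which extend those in \eqref{eq:liu}; see \S\ref{ss:groups}.

Let $R$ be the set of places $v\ne\infty$ of $Q$ that ramify in $k$. For $v\in R$, fix an inertia group $I_v\subset G$, and let $\varphi_v$ be the automorphism of $I_v$ induced by a Frobenius element. The group $I_v$ injects into $\Gamma$, so the pair $(I_v,\varphi_v)$ can be read off from $k/Q$. Let $\Phi_n$ be the free profinite product of $n+1$ copies of each $I_v$, $v\in R$, and write $x^{(0)},\dots,x^{(n)}$ for the copies of $x\in I_v$. A \emph{marking} is a homomorphism
\[
\Phi_n\longrightarrow G,\qquad x^{(j)}\longmapsto g_{v,j}\,x\,g_{v,j}^{-1}\quad(x\in I_v),
\]
where $g_{v,j}\in G$ and $g_{v,0}=1$. A marking makes $\Phi_n$ a group over $\Gamma$. Finally, let $\Phi_\infty=\varprojlim\Phi_n$, where $\Phi_{n+1}\to\Phi_n$ is the identity on $\Phi_n$ and sends $x^{(n+1)}$ to $x^{(0)}$.

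\begin{theorem}\label{thm:main}
Let $Q$ be $\Q$ or $\F_q(t)$. Let $k/Q$ be a finite Galois extension with group $\Gamma$ that embeds in $Q_\infty^+$, and let $G=\Gal(k^+/Q)$.
\begin{enumerate}
\item Let $\calC$ be any set of finite groups over $\Gamma$. Every marking for which $\Phi_n\to G^{\calC}$ is surjective induces an isomorphism
\begin{equation}\label{eq:main}
G^{\calC}\simeq \Phi_n^{\calC}\Big/\Big[\,w_{v,j}\,x^{(j)}\,w_{v,j}^{-1}=\varphi_v(x)^{(0)}\,\Big]_{v\in R,\ 0\le j\le n,\ x\in I_v}
\end{equation}
for suitable elements $w_{v,j}\in\Phi_n^{\calC}$. Such a marking exists if $\calC$ is finite.
\item There are $g_{v,j}\in G$ and $w_{v,j}\in\Phi_\infty$, for $v\in R$ and $j\ge0$, such that
\[
G\simeq \Phi_\infty\Big/\Big[\,w_{v,j}\,x^{(j)}\,w_{v,j}^{-1}=\varphi_v(x)^{(0)}\,\Big]_{v\in R,\ j\ge 0,\ x\in I_v},
\]
and such that, for every finite $\calC$ and all sufficiently large $n$, the elements $g_{v,j}$ and the images of the $w_{v,j}$ with $j\le n$ give a presentation \eqref{eq:main}.
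\end{enumerate}
\end{theorem}

Thus there is one conjugation relation for each free factor, and there are no other relations. Wild ramification is allowed. The narrow condition at $\infty$ is needed: for $k=\Q(\sqrt{21})$, the group presented in (2) has the quotient $(\Z/2\Z)^2$, and the corresponding field is $\Q(\sqrt{-3},\sqrt{-7})$. Making the places of $k$ above $\infty$ split costs one more relator.

To compare with \eqref{eq:liu}, note that $\calF_n(\Gamma)\rtimes\Gamma$ is generated by $n+1$ conjugates of $\Gamma$, and that the $j$-th relation in \eqref{eq:liu} says that $r_j$ centralizes $\Gamma$. So \eqref{eq:liu} has the same form as \eqref{eq:main}, with $(\Gamma,\mathrm{id})$ in place of the pairs $(I_v,\varphi_v)$. If we retain condition (i), we obtain exactly that form, without (ii) and (iii).

\begin{corollary}\label{cor:admissible}
Let $k/Q$ be as in Theorem~\ref{thm:main}, and let $\calC$ be any set of finite $\Gamma$-groups of order prime to $|\Gamma|$. Then the kernel of every $\Gamma$-equivariant surjection $\calF_n(\Gamma)^{\calC}\to\Gal(k^+/k)^{\calC}$ has the form $[r_j^{-1}\gamma(r_j)]_{0\le j\le n,\,\gamma\in\Gamma}$. Such a surjection exists for all large $n$ if $\calC$ is finite, or if $Q=\F_q(t)$ and $k/Q$ is tamely ramified.
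\end{corollary}

Liu's theorem is a special case of Corollary~\ref{cor:admissible}.

Now let $Q$ be any global field and $k/Q$ any finite Galois extension, with group $\Gamma$. Let $S$ and $T$ be disjoint finite sets of places of $Q$, where $T$ is nonempty and contains the archimedean places. Let $k_S^T$ be the maximal extension of $k$ that is unramified outside $S$ and in which the places above $T$ split completely. Put $G=\Gal(k_S^T/Q)$. For $v\in T$, let $D_v\subset G$ be a decomposition group; it injects into $\Gamma$. Let $R$ consist of $S$ and of the places outside $T$ that ramify in $k$. Define $\Phi_n$ and markings as before, taking for $I_v$ the absolute inertia group when $v\in S$. Let $\Pi_{d,n}$ be the free profinite product of $\Phi_n$, of the groups $D_v$ with $v\in T$, and of a free profinite group of rank $d$.

Given $\calC$, put $\epsilon=1$ if there is a prime $\ell\ne\Char Q$ such that $\ell$ divides $|\ker(E\to\Gamma)|$ for some $E\in\calC$, and $\mu_\ell$ lies in the field cut out by $G^{\calC}$. Otherwise put $\epsilon=0$.

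\begin{theorem}\label{thm:general}
Let $\calC$ be any set of finite groups over $\Gamma$. Let $\Pi_{d,n}\to G$ be a homomorphism that restricts to a marking on $\Phi_n$ and to the inclusion on each $D_v$, and suppose that $\Pi_{d,n}\to G^{\calC}$ is surjective. Then the kernel of $\Pi_{d,n}^{\calC}\to G^{\calC}$ is normally generated by conjugation relations as in \eqref{eq:main}, with $w_{v,j}\in\Pi_{d,n}^{\calC}$, together with
\[
d+|T|-1+\epsilon
\]
further elements. For every $Q$ and $T$, there are $k$ and $\calC$, with $S=\emptyset$, for which no smaller number of further elements suffices.
\end{theorem}

Such a homomorphism exists as soon as $G^{\calC}$ is finitely generated. This holds for every finite $\calC$ if $Q$ is a number field, and for every $\calC$ if $Q$ is a function field and $S=\emptyset$.

\subsection{Method of the proof}

Following Lubotzky \cite{Lub} and Liu \cite{Liu}, we control a presentation through the simple modules $A$ that are quotients of its kernel $N$. When $|A|$ is not prime to $|\Gamma|$, the multiplicity of $A$ in $N$ is no longer the relevant invariant. A conjugation relation and a map $f\colon N\to A$ together define a cocycle on an inertia group, and changing the conjugating element changes this cocycle by a coboundary. So if its class is nonzero, the relation detects $f$ for every choice of the conjugating element. Only the space $W(A)$ of those $f$ for which all the classes vanish needs to be bounded.

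In Section~\ref{sect:group} we show that a bound on $\dim W(A)$ produces the conjugating elements. We prove this in a form that allows lifting from a quotient, as in Gasch\"utz's lemma on generators \cite{Gas}. In Section~\ref{sect:cohom} we bound $\dim W(A)$. An element of $W(A)$ is an embedding problem over $Q$ with local solutions prescribed on inertia, and such problems are governed by Poitou--Tate duality, as in \cite{Neu}. We work over $Q$ throughout and never take $\Gamma$-invariants, which is why condition (i) does not arise. Over $\Q$ and $\F_q(t)$, the term coming from roots of unity cancels against a term at $\infty$. Sections~\ref{sect:main} and~\ref{sect:general} contain the proofs of the two theorems.

\subsection{Previous works}

Liu and Willyard \cite{LW} proved an analogue of \eqref{eq:liu} for imaginary extensions, and allowed infinite $\calC$ under a finite generation hypothesis. Willyard \cite{Wil} treated arbitrary global base fields. Both papers assume that the level is prime to $|\Gamma|$, to $|\mu(k)|$ and to the characteristic, and \cite{Wil} also assumes that it is prime to the $T$-class number of $Q$. Under these assumptions, Proposition~\ref{prop:bound}(1) below reduces to the multiplicity bound used there. The derivation of that bound from Wiles's formula appears in \cite{Wil}. Roots of unity, at levels prime to $|\Gamma|$, are studied in \cite{Liu-rou, SW}. For bounds on the number of relations that do not involve a base field, see \cite[Theorem~1.2]{Liu} and \cite{Luo, Shu}.

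For primes dividing $|\Gamma|$, the closest results are those of Liu on $p$-extensions \cite{Liu-p} and on class groups of abelian extensions \cite{Liu-ab}. There, local-global principles for embedding problems give presentations by local relations, in \cite{Liu-ab} up to a bounded number of other relations. The prototype of all such statements is Koch's presentation of pro-$\ell$ Galois groups over $\Q$ \cite{Koch}. Its resemblance to presentations of link groups is explained in \cite{Mor}, and Boston and Ellenberg \cite{BE} relate it to pro-$\ell$ braids.

\subsection{Other applications and further questions}

The proof of Theorem~\ref{thm:main} also applies to Galois groups over $\Q$ with restricted ramification. In the tame case, it extends Koch's presentation from $\ell$-groups to all finite groups.

\begin{corollary}\label{cor:tame}
Let $S$ be a finite set of primes, and let $G_S^t$ be the Galois group of the maximal tamely ramified extension of $\Q$ unramified outside $S\cup\{\infty\}$. For every finite set $\calC$ of finite groups, there are an integer $n$ and words $w_{p,j}$ such that $(G_S^t)^{\calC}$ is the pro-$\calC$ completion of the discrete group
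\[
\big\langle\, x_{p,j}\ \big|\ w_{p,j}\,x_{p,j}\,w_{p,j}^{-1}=x_{p,0}^{\,p}\,\big\rangle_{p\in S,\ 0\le j\le n}.
\]
\end{corollary}

One would like to have finitely many factors in Theorem~\ref{thm:main}(2). For $Q=\Q$, this would imply that the unramified Galois group of every number field is finitely generated. That is an open question of Shafarevich, and we do not settle it. Our results do show that only generation is at issue: Theorem~\ref{thm:main}(1) applies to the whole group once it is generated by finitely many inertia groups, and Theorem~\ref{thm:general} applies once it is finitely generated.

\section{Notation and Preliminary}

\subsection{Profinite groups and modules}\label{ss:groups}

Groups are profinite, subgroups are closed, and homomorphisms and cochains are continuous. Dimensions are over $\F_\ell$, where $\ell$ is the exponent of the module in question. We write $Z^1$ and $B^1$ for cocycles and coboundaries, so that $\dim B^1(H,A)=\dim A/A^H$. A cocycle is \emph{principal} on a subgroup if its restriction to that subgroup is a coboundary. This depends only on the conjugacy class of the subgroup. A group is \emph{small} if it has finitely many open subgroups of each index.

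For a group $E$ over $\Gamma$, put $E^\circ=\ker(E\to\Gamma)$. Morphisms are required to commute with the maps to $\Gamma$.

\begin{definition}
Let $\calC$ be a set of finite groups over $\Gamma$. Let $\overline\calC$ be the smallest class that contains $\calC$ and $\Gamma$ and is closed under isomorphisms, subgroups, fiber products over $\Gamma$, and quotients $E/M$ with $M\subset E^\circ$. For a group $E$ over $\Gamma$, let $E^{\calC}$ be the inverse limit of the groups $E/U\in\overline\calC$ with $U\subset E^\circ$ open and normal in $E$. We say that $E$ has \emph{level $\calC$} if $E=E^{\calC}$.
\end{definition}

The same operations preserve profinite groups of level $\calC$. Every morphism from $E$ to a group of level $\calC$ factors through $E^{\calC}$. Hence, for $M\subset E^\circ$ normal in $E$,
\begin{equation}\label{eq:rightexact}
(E/M)^{\calC}=E^{\calC}/(\text{image of }M).
\end{equation}

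We regard a $\Gamma$-group $H$ of order prime to $|\Gamma|$ as the group $H\rtimes\Gamma$ over $\Gamma$. By the Schur--Zassenhaus theorem, a subgroup of $H\rtimes\Gamma$ that surjects onto $\Gamma$ is $H$-conjugate to $H'\rtimes\Gamma$ for a $\Gamma$-subgroup $H'$. So if $\calC$ consists of such $\Gamma$-groups and $E\to\Gamma$ is surjective, then $E^{\calC}=(E^\circ)^{\calC}\rtimes\Gamma$. Here $(E^\circ)^{\calC}$ is the completion, in the sense of \cite{LWZB, Liu}, of the maximal prime-to-$|\Gamma|$ quotient of $E^\circ$.

The next lemma adapts \cite[Theorem~6.4 and Lemma~10.1]{Liu} to groups over $\Gamma$.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item If $E$ is small and $\calC$ is finite, then $E^{\calC}$ is finite.
\item If $E$ has level $\calC$ and $A\subset E^\circ$ is an abelian normal subgroup of $E$, then $A\rtimes(E/A)$ has level $\calC$.
\end{enumerate}
\end{lemma}

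\begin{proof}
(1) Let $h$ bound the orders of the groups in $\calC$. For a group $X$, let $M(X)$ be the intersection of its maximal proper open normal subgroups. A quotient of a product of finite simple groups is again such a product, so a surjection $X\to Y$ maps $M(X)$ onto $M(Y)$. If $X$ is a subgroup of a finite product of groups of order at most $h$, then the iterate $M^h(X)$ is trivial and all composition factors of $X$ have order at most $h$. These properties pass to quotients and to inverse limits, so they hold for $X=(E^{\calC})^\circ$. If $M^i(X)$ is open, then it is small, and so $M^{i+1}(X)$ is open. By induction $M^h(X)=1$ is open.

(2) The group $E\times_{E/A}E\simeq A\rtimes E$ is a subgroup of $E\times_\Gamma E$, and it surjects onto $A\rtimes(E/A)$.
\end{proof}

\subsection{Galois groups and Galois cohomology}\label{ss:galois}

Let $Q$ be a global field with absolute Galois group $G_Q$. For each place $v$, fix a decomposition group $\calG_v\subset G_Q$. If $v$ is nonarchimedean, let $\calT_v$ be its inertia subgroup and $\sigma_v\in\calG_v$ a Frobenius element. Then $\calG_v=\calT_v\rtimes\overline{\langle\sigma_v\rangle}$, and $\overline{\langle\sigma_v\rangle}\simeq\widehat\Z$.

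\begin{definition}
A \emph{ramification datum} consists of a nonempty finite set $T$ of places, containing the archimedean ones, and of normal subgroups $\calN_v\subset\calG_v$ for all $v$. We require that $\calN_v\subset\calT_v$ for $v\notin T$, with equality for almost all $v$. We put
\[
G=G_Q/[\calN_v]_v,\qquad D_v=\calG_v/\calN_v,\qquad I_v=\calT_v/\calN_v\ \ (v\notin T),\qquad R=\{v\notin T: I_v\neq1\},
\]
and let $\varphi_v$ be conjugation by $\sigma_v$ on $I_v$. The datum is \emph{narrow} if $Q$ is $\Q$ or $\F_q(t)$, $T=\{\infty\}$, and $\calN_\infty$ is the absolute Galois group of $Q_\infty^+$.
\end{definition}

Along with a datum we always fix a finite quotient $\Gamma$ of $G$. We define $\Phi_n$, $\Pi_{d,n}$ and markings as in the introduction, using the natural maps $D_v\to G$. We need three examples.
\begin{enumerate}[label=(\alph*)]
\item The narrow datum with $\calN_v=\calT_v\cap G_k$ for $v\ne\infty$ gives $G=\Gal(k^+/Q)$.
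\item The datum with $\calN_v=1$ for $v\in S$, $\calN_v=\calG_v\cap G_k$ for $v\in T$, and $\calN_v=\calT_v\cap G_k$ otherwise, gives $G=\Gal(k_S^T/Q)$.
\item The narrow datum over $\Q$ in which $\calN_p$ is the wild inertia group for $p\in S$, and is $\calT_p$ for the other primes, gives $G=G_S^t$.
\end{enumerate}
If $Q$ is a number field, then $G$ is small by Hermite's theorem. If $Q$ is a function field, then $G$ is finitely generated in (a), and in (b) when $S=\emptyset$. Indeed, it has an open subgroup that is a quotient of the fundamental group of a smooth proper curve over a finite field, and such a group is finitely generated \cite[Exp.~X]{SGA1}.

Let $A$ be a finite $\F_\ell[G_Q]$-module. Put $A'=\Hom(A,\overline Q^\times)$ and $\theta(A)=\dim H^0(Q,A')$. If $A$ is simple, then $\theta(A)$ is $1$ when $\ell\ne\Char Q$ and $A\simeq\mu_\ell$, and is $0$ otherwise. Let $\Sha^2(A)$ be the kernel of $H^2(Q,A)\to\prod_vH^2(\calG_v,A)$. For nonarchimedean $v$, there is an exact sequence
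\begin{equation}\label{eq:local}
0\to H^1_{nr}(\calG_v,A)\to H^1(\calG_v,A)\to H^1(\calT_v,A)^{\calG_v}\to0,\qquad \dim H^1_{nr}(\calG_v,A)=\dim A^{\calG_v}.
\end{equation}

Suppose that $\ell\ne\Char Q$, and let $L_v\subset H^1(\calG_v,A)$ be subgroups that equal $H^1_{nr}$ for almost all $v$. Let $\Sel_L\subset H^1(Q,A)$ be the group of classes that lie in $L_v$ for every $v$. Define $\Sel_{L^\perp}\subset H^1(Q,A')$ in the same way, using the annihilators of the $L_v$ under local duality. Both groups are finite. Poitou--Tate duality \cite[(8.6.10)]{NSW} gives the exact sequence
\begin{equation}\label{eq:PT}
0\to\Sel_L\to H^1(Q,A)\to\bigoplus_vH^1(\calG_v,A)/L_v\to(\Sel_{L^\perp})^\vee\to\Sha^2(A)\to0,
\end{equation}
and Wiles's formula \cite[(8.7.9)]{NSW} states that
\begin{equation}\label{eq:wiles}
\dim\Sel_L-\dim\Sel_{L^\perp}=\dim A^{G_Q}-\theta(A)+\sum_v\big(\dim L_v-\dim A^{\calG_v}\big).
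\end{equation}

\section{Presentations of profinite groups by conjugation relations}\label{sect:group}

Let $N$ be a normal subgroup of a group $\Phi$, and let $m,u\ge0$. For $1\le i\le m$, let $\alpha_i,\beta_i\colon H_i\to\Phi$ be homomorphisms that agree modulo $N$. For $\ba=(a_1,\dots,a_{m+u})\in N^{m+u}$, let $N(\ba)\subset N$ be the normal subgroup of $\Phi$ generated by
\begin{equation}\label{eq:relators}
a_i\,\alpha_i(x)\,a_i^{-1}\,\beta_i(x)^{-1}\quad(1\le i\le m,\ x\in H_i)\qquad\text{and}\qquad a_{m+1},\dots,a_{m+u}.
\end{equation}
We want to choose $\ba$ so that $N(\ba)=N$.

Let $A$ be a finite simple $\Phi/N$-module, and let $H_i$ act on it through $\alpha_i$. Put $V(A)=\Hom_\Phi(N,A)$. For $f\in V(A)$, define
\[
\partial_if\colon H_i\to A,\qquad \partial_if(x)=f\big(\alpha_i(x)\beta_i(x)^{-1}\big).
\]
The equivariance of $f$ shows that $\partial_if$ is a cocycle, and that for $a\in N$
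\begin{equation}\label{eq:change}
f\big(a\,\alpha_i(x)\,a^{-1}\beta_i(x)^{-1}\big)=\partial_if(x)+f(a)-xf(a).
\end{equation}

\begin{definition}\label{def:W}
Let $W(A)$ be the space of $f\in V(A)$ such that $\partial_if$ is a coboundary for every $i$.
\end{definition}

\begin{proposition}\label{prop:group}
Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $u\ge1$, or the quotient of $\Phi$ by the normal subgroup generated by the $\alpha_i(H_i)$ is prosolvable.
\item Every finite simple $\Phi/N$-module $A$ satisfies $\dim W(A)\le u\dim A+\sum_{i=1}^m\dim A/A^{H_i}$.
\end{enumerate}
Then $N(\ba)=N$ for some $\ba$. More precisely, if $K\subset N$ is normal in $\Phi$ and $N(\ba)K=N$, then $N(\bb\ba)=N$ for some $\bb\in K^{m+u}$.
\end{proposition}

\begin{proof}
The first assertion is the case $K=N$ of the second. The hypotheses pass to quotients of $\Phi$. For an open normal subgroup $U$, the tuples $\bb\in K^{m+u}$ with $N(\bb\ba)U=NU$ form a closed set, which shrinks as $U$ does. By compactness, we may therefore assume that $\Phi$ is finite.

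Let $M$ be the intersection of the maximal members of the set of normal subgroups of $\Phi$ properly contained in $N$. A normal subgroup $L\subset N$ of $\Phi$ equals $N$ as soon as $LM=N$, so we may assume that $M=1$. Then $N$ is a direct product of minimal normal subgroups of $\Phi$. Write
\[
N=\prod_AN_A\times\prod_sB_s,
\]
where $N_A$ is a power of the simple $\Phi/N$-module $A$, and the $B_s$ are non-abelian minimal normal subgroups. Every normal subgroup of $\Phi$ contained in $N$ is the product of its intersections with these factors. The projection of $N(\ba)$ to a factor depends only on the components of $\ba$ in that factor. So we can choose the components of $\bb$ one factor at a time. After dividing $\Phi$ by the other factors, we may assume that $N=B_s$ or $N=N_A$.

Suppose that $N=B_s$. If $K=1$ there is nothing to prove, so let $K=N$. If the assertion fails, then the elements \eqref{eq:relators} are trivial for every tuple in $N^{m+u}$. This forces $u=0$ and $\alpha_i=\beta_i$, and it forces $N$ to centralize every $\alpha_i(H_i)$. By (a), the quotient of $\Phi$ by the centralizer of $N$ is solvable. But $N$ embeds in this quotient, which is a contradiction.

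Suppose that $N=N_A$. Write $V=V(A)$ and $W=W(A)$. All spaces and maps in the rest of the proof are linear over the finite field $\kappa=\End_\Phi(A)$. Evaluation identifies $N$ with $\Hom_\kappa(V,A)$. It identifies $K$ with the maps that vanish on $V_K=\{f\in V:f(K)=0\}$. Put
\[
Y=\bigoplus_iZ^1(H_i,A)\oplus A^u,\qquad Y_0=\bigoplus_iB^1(H_i,A)\oplus A^u.
\]
Evaluating $f$ on the elements \eqref{eq:relators} defines a map $\lambda_\ba\colon V\to Y$. Its kernel consists of the $f$ that vanish on $N(\ba)$. Thus $\lambda_\ba$ is injective on $V_K$, and we must make $\lambda_{\bb\ba}$ injective on $V$. By \eqref{eq:change},
\[
\lambda_\ba^{-1}(Y_0)=W\qquad\text{and}\qquad\lambda_{\bb\ba}(f)=\lambda_\ba(f)+\delta(f(\bb)),
\]
where $\delta\colon A^{m+u}\to Y_0$ is a surjection that does not depend on $f$ or $\bb$.

Hypothesis (b) says that $\dim W\le\dim Y_0$. So the restriction of $\lambda_\ba$ to $W\cap V_K$ extends to an injection $\lambda'\colon W\to Y_0$. Choose $\eta\colon V\to Y_0$ that vanishes on $V_K$ and equals $\lambda'-\lambda_\ba$ on $W$. Lift $\eta$ through $\delta$ to a map $V/V_K\to A^{m+u}$. This lift is evaluation at some $\bb\in K^{m+u}$, and then $\lambda_{\bb\ba}=\lambda_\ba+\eta$. The kernel of this map lies in $W$, where the map equals $\lambda'$. So it is injective.
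\end{proof}

\section{An upper bound for $\dim W(A)$}\label{sect:cohom}

Fix a ramification datum on a global field $Q$.

\subsection{An index formula}

For a linear map $\psi$ with finite kernel and cokernel, put $\ind\psi=\dim\coker\psi-\dim\ker\psi$. This index is additive under composition.

\begin{lemma}\label{lem:index}
Let $\ell$ be any prime and $A$ a finite $\F_\ell[G_Q]$-module. The restriction map
\[
\loc_T\colon Z^1(G_Q,A)\longrightarrow\bigoplus_{v\in T}H^1(\calG_v,A)\oplus\bigoplus_{v\notin T}H^1(\calT_v,A)^{\calG_v}
\]
has finite kernel and cokernel, and
\[
\dim\Sha^2(A)+\ind\loc_T=\sum_{v\in T}\dim A^{\calG_v}-\dim A+\theta(A).
\]
\end{lemma}

\begin{proof}
Let $\psi_T$ be the induced map on $H^1(Q,A)$. Since $\dim B^1(G_Q,A)=\dim A-\dim A^{G_Q}$, we must show that
\begin{equation}\label{eq:index}
\dim\Sha^2(A)+\ind\psi_T=\sum_{v\in T}\dim A^{\calG_v}-\dim A^{G_Q}+\theta(A).
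\end{equation}
If $\ell\ne\Char Q$, this follows from \eqref{eq:local}, \eqref{eq:PT} and \eqref{eq:wiles}, with $L_v=0$ for $v\in T$ and $L_v=H^1_{nr}$ otherwise.

Let $\ell=\Char Q$. Then $\theta(A)=0$, and $H^2(Q,A)=0$ because a field of characteristic $\ell$ has $\ell$-cohomological dimension at most $1$. The formula \eqref{eq:index} makes sense for $T=\emptyset$, and by \eqref{eq:local} it suffices to prove it in that case. Let $X$ be the smooth proper curve with function field $Q$, and let $\mathcal A$ be the direct image of $A$ from the generic point. This is a constructible \'etale sheaf. The Leray spectral sequence gives an exact sequence
\[
0\to H^1(X,\mathcal A)\to H^1(Q,A)\xrightarrow{\psi_\emptyset}\bigoplus_vH^1(\calT_v,A)^{\calG_v}\to H^2(X,\mathcal A)\to0.
\]
Let $\overline X$ be the base change of $X$ to the algebraic closure of its constant field. Since $\overline X$ is a proper curve in characteristic $\ell$, the groups $H^i(\overline X,\mathcal A)$ are finite, and they vanish for $i\ge2$ \cite[Exp.~XIV, \S1 and Exp.~X, \S5]{SGA4}. The invariants and coinvariants of Frobenius on a finite module have the same order. So the Hochschild--Serre spectral sequence gives $\sum_{i=0}^2(-1)^i\dim H^i(X,\mathcal A)=0$. That is, $\ind\psi_\emptyset=-\dim A^{G_Q}$.
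\end{proof}

\subsection{The bound}\label{ss:bound}

Let $\Phi$ be any group of level $\calC$, and let $\pi\colon\Phi\to G^{\calC}$ be a surjection over $\Gamma$ with kernel $N$. For $v\in R$ and $0\le j\le n$, suppose we are given $g_{v,j}\in G^{\calC}$, with $g_{v,0}=1$, and homomorphisms
\[
\iota_{v,j}\colon I_v\to\Phi\qquad\text{such that}\qquad\pi(\iota_{v,j}(x))=g_{v,j}\,x\,g_{v,j}^{-1}.
\]
Here and below, we use the same letter for an element of a local group and for its image in $G^{\calC}$. Choose $s_{v,j}\in\Phi$ with $\pi(s_{v,j})=\sigma_vg_{v,j}^{-1}$, and put
\begin{equation}\label{eq:pairs}
\alpha_{v,j}(x)=s_{v,j}\,\iota_{v,j}(x)\,s_{v,j}^{-1},\qquad\beta_{v,j}(x)=\iota_{v,0}(\varphi_v(x)).
\end{equation}
These homomorphisms agree modulo $N$. Let $W(A)$ be the space attached to them by Definition~\ref{def:W}.

\begin{proposition}\label{prop:bound}
Let $A$ be a finite simple $G^{\calC}$-module with $V(A)\ne0$.
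\begin{enumerate}
\item Suppose that, for each $v\in T$, the map $D_v\to G^{\calC}$ lifts to $\iota_v\colon D_v\to\Phi$. Let $Z\subset Z^1(\Phi,A)$ be the space of cocycles that are principal on all the groups $\iota_{v,j}(I_v)$ and $\iota_v(D_v)$. Then
\[
\dim W(A)\le\dim Z+\sum_{v\in T}\dim A^{\calG_v}-\dim A+\theta(A).
\]
\item Suppose instead that the datum is narrow. Let $Z\subset Z^1(\Phi,A)$ be the space of cocycles that are principal on all the groups $\iota_{v,j}(I_v)$. Then $\dim W(A)\le\dim Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $W=W(A)$. Let $\Psi=\Phi\times_{G^{\calC}}G_Q$. It is an extension of $G_Q$ by $N$, and also an extension of $\Phi$ by $J=\ker(G_Q\to G^{\calC})$. The first description gives an exact sequence
\[
0\to Z^1(G_Q,A)\to Z^1(\Psi,A)\to V(A)\xrightarrow{\ \tg\ }H^2(Q,A).
\]
A nonzero $f\in V(A)$ is surjective, and $\tg(f)$ is, up to sign, the class of the extension $\Psi/\ker f$ of $G_Q$ by $A$. This class is inflated from $G^{\calC}$. Let $\widetilde Z$ be the space of $z\in Z^1(\Psi,A)$ with $z|_N\in W$. We obtain an exact sequence
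\begin{equation}\label{eq:Ztilde}
0\to Z^1(G_Q,A)\to\widetilde Z\to W\to\tg(W)\to0.
\end{equation}

For each place $v$, we define a group $\calH_v$ with $\calN_v\subset\calH_v\subset\calG_v$, and a section $e_v\colon\calH_v\to\Psi$, as follows:
\[
\begin{array}{lll}
\calH_v=\calT_v,& e_v(x)=(\iota_{v,0}(x),x),&\text{if }v\notin T;\\[2pt]
\calH_v=\calG_v,& e_v(x)=(\iota_v(x),x),&\text{if $v\in T$, in case (1);}\\[2pt]
\calH_v=\calN_v,& e_v(x)=(1,x),&\text{if $v=\infty$, in case (2).}
\end{array}
\]
For $v\notin R\cup T$, we take $\iota_{v,0}$ to be trivial and $s_{v,0}$ to be any lift of $\sigma_v$. In all cases $e_v(x)=(1,x)$ for $x\in\calN_v$. For $v\notin T$, put $\tilde\sigma_v=(s_{v,0},\sigma_v)\in\Psi$. Then
\begin{equation}\label{eq:frob}
\tilde\sigma_v\,e_v(x)\,\tilde\sigma_v^{-1}=\big(\alpha_{v,0}(x)\beta_{v,0}(x)^{-1},1\big)\cdot e_v(\sigma_vx\sigma_v^{-1})\qquad(x\in\calT_v).
\end{equation}

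\emph{Step 1: local triviality.} Let $0\ne f\in W$ and $v\notin T$. By \eqref{eq:change} and \eqref{eq:frob}, there is $a\in N$ such that, in $\Psi/\ker f$, the element $a\tilde\sigma_v$ conjugates $e_v(x)$ to $e_v(\sigma_vx\sigma_v^{-1})$ for all $x\in\calT_v$. So $e_v$ and $\sigma_v\mapsto a\tilde\sigma_v$ split this extension over $\calG_v=\calT_v\rtimes\widehat\Z$. Hence $\tg(f)$ vanishes at $v$. In case (1), it also vanishes at each $v\in T$, where $e_v$ is a splitting.

\emph{Step 2: localization.} Let $P=\bigoplus_vH^1(\calH_v,A)^{\calG_v}$, and let $\loc\colon Z^1(G_Q,A)\to P$ be restriction. We claim that it extends to
\[
\widetilde{\loc}\colon\widetilde Z\to P,\qquad z\mapsto([z\circ e_v])_v.
\]
Let $z\in\widetilde Z$ and $f=z|_N$. The restriction $z|_J$ is a $G_Q$-equivariant homomorphism. By continuity it vanishes on $J\cap U$ for some open normal subgroup $U\subset G_Q$, and hence on $\calT_v$ for almost all $v$. So $z\circ e_v=0$ for almost all $v$. For $v\in T$, the invariance of $[z\circ e_v]$ is automatic in case (1), and follows from the equivariance of $z|_J$ in case (2). For $v\notin T$, apply $z$ to \eqref{eq:frob}. With $x'=\sigma_vx\sigma_v^{-1}$, we get
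\[
\sigma_v\,z(e_v(x))+(1-x')\,z(\tilde\sigma_v)=\partial_{v,0}f(x)+z(e_v(x')).
\]
Since $f\in W$, we have $\partial_{v,0}f(x)=(1-x')c$ for some $c\in A$. So $[z\circ e_v]$ is fixed by $\sigma_v$, and the claim follows.

\emph{Step 3: every $z\in\ker\widetilde{\loc}$ is inflated from an element of $Z$.} Each $z\circ e_v$ is a coboundary, and $\calN_v$ acts trivially on $A$. So $z(1,x)=0$ for all $v$ and all $x\in\calN_v$.

We attach to $z$ a morphism $h$ from $G_Q$ to a group of level $\calC$. Put $f=z|_N$. If $f\ne0$, then the zero set of $z$ is a subgroup of $\Psi$ that surjects onto $G_Q$ and meets $N$ in $\ker f$. Modulo $\ker f$, it is the graph of a morphism $h\colon G_Q\to\Phi/\ker f$. If $f=0$, then $z$ is a cocycle on $G_Q$, and it defines a morphism $h\colon G_Q\to A\rtimes G^{\calC}$. This target has level $\calC$ by Lemma~\ref{lem:level}(2), applied to $\Phi/\ker f_0$ for any nonzero $f_0\in V(A)$.

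In both cases, an element $x\in J$ satisfies $h(x)=1$ if and only if $z(1,x)=0$. So $h$ kills every $\calN_v$. Hence it factors through $G$, and therefore through $G^{\calC}$. It follows that $z$ vanishes on $J$, and we may regard $z$ as a cocycle on $\Phi$.

By assumption, $z$ is principal on each $\iota_{v,0}(I_v)$, and in case (1) on each $\iota_v(D_v)$. Moreover $z\circ\alpha_{v,j}=\partial_{v,j}f+z\circ\beta_{v,j}$, and both terms on the right are coboundaries. So $z$ is principal on $\alpha_{v,j}(I_v)$, and hence on its conjugate $\iota_{v,j}(I_v)$. Thus $z\in Z$.

\emph{Step 4: the count.} By \eqref{eq:Ztilde} and the snake lemma, there is an exact sequence
\[
0\to\ker\loc\to\ker\widetilde{\loc}\to W\cap\ker\tg\to\coker\loc.
\]
Together with Step 3, this gives
\begin{equation}\label{eq:count}
\dim W\le\dim Z+\dim\tg(W)+\ind\loc.
\end{equation}
In case (1), we have $\loc=\loc_T$, and $\tg(W)\subset\Sha^2(A)$ by Step 1. So Lemma~\ref{lem:index} proves (1).

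In case (2), consider the exact sequence
\[
0\to H^1(D_\infty,A)\to H^1(\calG_\infty,A)\to H^1(\calN_\infty,A)^{\calG_\infty}\to H^2(D_\infty,A)\to H^2(\calG_\infty,A),
\]
and let $\rho$ be the rank of the last map. Since $D_\infty$ is finite cyclic, $H^1(D_\infty,A)$ and $H^2(D_\infty,A)$ have the same dimension. So restriction from $\calG_\infty$ to $\calN_\infty$ has index $-\rho$, and Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:narrow}
\ind\loc=\dim A^{\calG_\infty}-\dim A+\theta(A)-\rho-\dim\Sha^2(A).
\end{equation}
The classes in $\tg(W)$ vanish at all $v\ne\infty$, and their components at $\infty$ are inflated from $D_\infty$. Hence $\dim\tg(W)\le\dim\Sha^2(A)+\rho$, and
\[
\dim W\le\dim Z+\dim A^{\calG_\infty}-\dim A+\theta(A).
\]
This proves (2), unless $A\simeq\mu_\ell$ and $\mu_\ell\subset Q_\infty$.

In that case, $\tg(W)$ consists of Brauer classes that vanish at all places but one, so $\tg(W)=0$. By \eqref{eq:count} and \eqref{eq:narrow}, it suffices to show that $\rho\ge1$. Put $e=|D_\infty|$. Then $e$ is the number of roots of unity in $Q_\infty$, so $\ell\mid e$. If $\rho=0$, then the surjection $\calG_\infty\to D_\infty\simeq\Z/e\Z$ lifts to a homomorphism $\calG_\infty\to\Z/\ell e\Z$. Since $\ell\mid e$, no proper subgroup of $\Z/\ell e\Z$ surjects onto $\Z/e\Z$. For $Q=\Q$, this contradicts $|\calG_\infty|=2$. For $Q=\F_q(t)$, the lift is surjective on inertia, so it defines a totally and tamely ramified abelian extension of $Q_\infty$ of degree $\ell(q-1)$. But the degree of such an extension divides $q-1$. So $\rho\geq 1$.
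\end{proof}

\section{Proof of the main theorem}\label{sect:main}

Fix a narrow ramification datum whose group $G$ is small. We prove Theorem~\ref{thm:main} in this generality, which covers examples (a) and (c) of \S\ref{ss:galois}.

\subsection{Existence of the presentation \eqref{eq:main}}

\begin{lemma}\label{lem:normal}
The images of the groups $I_v$, $v\in R$, normally generate $G$.
\end{lemma}

\begin{proof}
We must show that a finite Galois extension of $Q$ that is unramified outside $\infty$ and embeds in $Q_\infty^+$ is trivial. For $Q=\Q$, this is Minkowski's theorem. For $Q=\F_q(t)$, such an extension has constant field $\F_q$ and is tamely ramified at $\infty$. So it is trivial by the Riemann--Hurwitz formula.
\end{proof}

If $\calC$ is finite, then $G^{\calC}$ is finite by Lemma~\ref{lem:level}(1). So by Lemma~\ref{lem:normal}, some marking is surjective onto $G^{\calC}$.

Now let $\calC$ be arbitrary, and fix a marking that is surjective onto $G^{\calC}$. Call a tuple $(w_{v,j})$ in $\Phi_n^{\calC}$ \emph{good} if each $w_{v,j}$ maps to $\sigma_vg_{v,j}^{-1}$ in $G^{\calC}$ and the marking induces the isomorphism \eqref{eq:main}. The next proposition completes the proof of Theorem~\ref{thm:main}(1).

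\begin{proposition}\label{prop:good}
Good tuples exist. Moreover, if $\calC'\subset\calC$, then every good tuple in $\Phi_n^{\calC'}$ lifts to a good tuple in $\Phi_n^{\calC}$.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{ss:bound}, with $\Phi=\Phi_n^{\calC}$ and $\iota_{v,j}(x)=x^{(j)}$. We apply Proposition~\ref{prop:group} to the pairs \eqref{eq:pairs}, with $u=0$. The groups $\iota_{v,j}(I_v)$ generate $\Phi$, so hypothesis (a) holds. For the same reason, a cocycle on $\Phi$ is determined by its restrictions to these groups. So if $V(A)\ne0$, then Proposition~\ref{prop:bound}(2) gives
\[
\dim W(A)\le\dim Z\le(n+1)\sum_{v\in R}\dim A/A^{I_v}.
\]
This is hypothesis (b), which is trivial if $V(A)=0$. We obtain $\ba$ with $N(\ba)=N$, and the tuple $w_{v,j}=a_{v,j}s_{v,j}$ is good.

By \eqref{eq:rightexact}, the group $N$ maps onto $N'=\ker(\Phi_n^{\calC'}\to G^{\calC'})$. So a good tuple in $\Phi_n^{\calC'}$ is the image of $(a_{v,j}s_{v,j})$ for some $\ba$, and $N(\ba)K=N$ for $K=\ker(N\to N')$. The second assertion of Proposition~\ref{prop:group} gives the lift.
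\end{proof}

\subsection{A presentation of the whole group}

We prove Theorem~\ref{thm:main}(2). Choose finite sets $\calC_1\subset\calC_2\subset\cdots$ that exhaust the isomorphism classes of finite groups over $\Gamma$. Put $U_0=G$ and $U_i=\ker(G\to G^{\calC_i})$. These are open normal subgroups with trivial intersection.

Put $n_0=0$ and $n_{i+1}=n_i+[U_i:U_{i+1}]$. For each $v\in R$, put $g_{v,0}=1$, and let the $g_{v,j}$ with $n_i<j\le n_{i+1}$ run through representatives of $U_i/U_{i+1}$. We claim that $\Phi_{n_i}\to G/U_i$ is surjective for all $i$. Let $H$ be the image of $\Phi_{n_{i+1}}$ in $G/U_{i+1}$. By induction, every element of $G/U_{i+1}$ has the form $hy$ with $h\in H$ and $y\in U_i/U_{i+1}$. The group $H$ contains each $yI_vy^{-1}$, so it contains all conjugates of $I_v$. The claim follows from Lemma~\ref{lem:normal}. Since $g_{v,j}\in U_i$ for $j>n_i$, the transition maps $\Phi_{n+1}\to\Phi_n$ commute with the maps to $G^{\calC_i}$ for $n\ge n_i$.

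Let $w^i=(w^i_{v,j})$ be a good tuple in $\Phi_{n_i}^{\calC_i}$. Extend it by setting $w^i_{v,j}=w^i_{v,0}$ for $j>n_i$. For every $n\ge n_i$, the inclusion $\Phi_{n_i}\subset\Phi_n$ then gives a tuple in $\Phi_n^{\calC_i}$. This tuple is good because, in the presence of the relation indexed by $(v,0)$, the relation indexed by $(v,j)$ with $j>n_i$ says that $x^{(j)}=x^{(0)}$. Take $n=n_{i+1}$, and use Proposition~\ref{prop:good} to lift this tuple to a good tuple $w^{i+1}$ in $\Phi_{n_{i+1}}^{\calC_{i+1}}$. Starting from any good $w^1$, this defines $w^i$ for all $i$.

The images of the $w^i_{v,j}$ in $\Phi_\infty^{\calC_i}$, under the inclusions $\Phi_{n_i}\subset\Phi_\infty$, are compatible as $i$ varies. So they define elements $w_{v,j}\in\Phi_\infty=\varprojlim_i\Phi_\infty^{\calC_i}$. For $n\ge n_i$, the images of those with $j\le n$ form the good tuple in $\Phi_n^{\calC_i}$ described above. By \eqref{eq:rightexact}, they remain good for every $\calC\subset\calC_i$. This proves the assertion about finite levels.

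Finally, $\Phi_\infty=\varprojlim_i\Phi_{n_i}^{\calC_i}$ surjects onto $G=\varprojlim_iG^{\calC_i}$. The normal subgroup of $\Phi_\infty$ generated by all the relations maps onto $\ker(\Phi_{n_i}^{\calC_i}\to G^{\calC_i})$ for each $i$. Since it is closed, it is the kernel of $\Phi_\infty\to G$. \qed

\subsection{Proofs of the corollaries}

We recall the definition of $\calF_n=\calF_n(\Gamma)$ from \cite[\S3]{LWZB}. Let $F'_n$ be the free $\Gamma$-group of order prime to $|\Gamma|$ on generators $y_1,\dots,y_n$. Then $\calF_n$ is the $\Gamma$-subgroup generated by the elements $y_i^{-1}\gamma(y_i)$. Equivalently, $\calF_n\rtimes\Gamma$ is the subgroup of $F'_n\rtimes\Gamma$ generated by
\begin{equation}\label{eq:complements}
\Gamma,\quad y_1^{-1}\Gamma y_1,\quad\dots,\quad y_n^{-1}\Gamma y_n.
\end{equation}
By the Schur--Zassenhaus theorem, these groups are conjugate in $\calF_n\rtimes\Gamma$. So $\Gamma$ normally generates $\calF_n\rtimes\Gamma$.

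\begin{proof}[Proof of Corollary~\ref{cor:admissible}]
Put $H=\Gal(k^+/k)^{\calC}$, so that $G^{\calC}=H\rtimes\Gamma$. The given surjection extends to a surjection from $\Phi=\calF_n^{\calC}\rtimes\Gamma$ to $G^{\calC}$, with the same kernel $N$. The order of $N$ is prime to $|\Gamma|$, so each $I_v$ lifts to $\Phi$. We apply Proposition~\ref{prop:bound}(2) with one lift $\iota_{v,0}$ for each $v\in R$. If $V(A)\ne0$, then $\ell\nmid|\Gamma|$. So $H^1(I_v,A)=0$ for all $v$, and $W(A)=V(A)$. Also, every cocycle is principal on the groups \eqref{eq:complements}. Hence
\[
\dim V(A)\le\dim Z^1(\Phi,A)\le(n+1)\dim A/A^\Gamma.
\]
We can therefore apply Proposition~\ref{prop:group} with $u=0$ and $m=n+1$, taking every $\alpha_i$ and $\beta_i$ to be the inclusion of $\Gamma$. It shows that $N$ is normally generated by the elements $a_i\gamma a_i^{-1}\gamma^{-1}$. These have the form $r^{-1}\gamma(r)$ with $r=a_i^{-1}$.

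For the existence statement, suppose that finitely many conjugates of the $I_v$ generate $G^{\calC}$. By the Schur--Zassenhaus theorem, each of them lies in $h_i^{-1}\Gamma h_i$ for some $h_i\in H$. Then $y_i\mapsto h_i$ induces a surjection $\calF_n^{\calC}\to H$. The supposition holds if $\calC$ is finite, by Lemmas~\ref{lem:level} and~\ref{lem:normal}. If $k/\F_q(t)$ is tame, then $k^+/\F_q(t)$ is tame and geometric. So $G$ is a quotient of the tame fundamental group of the complement of $R$ in the affine line over $\overline\F_q$. That group is generated by finitely many inertia groups at points over $R$ \cite[Exp.~XIII, Cor.~2.12]{SGA1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
Use example (c) of \S\ref{ss:galois}, with $\Gamma=1$. Then $I_p\simeq\prod_{\ell\ne p}\Z_\ell$ and $\varphi_p(x)=x^p$. Let $x_{p,j}$ be the $j$-th copy of a generator of $I_p$. The group $\Phi_n^{\calC}$ is finite by Lemma~\ref{lem:level}(1), so the entries of a good tuple are words in the $x_{p,j}$. In any finite quotient of the resulting discrete group, $x_{p,0}$ is conjugate to $x_{p,0}^p$ and to each $x_{p,j}$. So these elements have order prime to $p$. Hence the discrete group and the right side of \eqref{eq:main} have the same homomorphisms to groups in $\overline\calC$.
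\end{proof}

\section{Arbitrary base fields}\label{sect:general}

\subsection{The presentation}

We prove the first assertion of Theorem~\ref{thm:general}, using example (b) of \S\ref{ss:galois}. Put $\Phi=\Pi_{d,n}^{\calC}$ and $u=d+|T|-1+\epsilon$. The free factors provide the maps $\iota_{v,j}$ and $\iota_v$ of \S\ref{ss:bound}. We check the hypotheses of Proposition~\ref{prop:group} for the pairs \eqref{eq:pairs}.

If $u=0$, then $d=0$ and $T=\{v\}$. The quotient in hypothesis (a) is then a quotient of $D_v$. Local Galois groups are prosolvable, so (a) holds.

For (b), let $A$ be a simple module with $V(A)\ne0$. Then $\ell$ divides the order of $N\subset\Phi^\circ$, and so it divides $|E^\circ|$ for some $E\in\calC$. Hence $\theta(A)\le\epsilon$. Restriction to the free factors gives
\[
\dim Z\le d\dim A+\sum_{v\in T}\dim A/A^{\calG_v}+(n+1)\sum_{v\in R}\dim A/A^{I_v}.
\]
So by Proposition~\ref{prop:bound}(1),
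\[
\dim W(A)\le(d+|T|-1)\dim A+\epsilon+(n+1)\sum_{v\in R}\dim A/A^{I_v}.
\]
This implies (b), and Proposition~\ref{prop:group} gives the presentation. \qed

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $Q$ and $T$ be as in Theorem~\ref{thm:general}, let $S=\emptyset$, and let $\ell\ne\Char Q$ be a prime. Put $\theta=1$ if $\mu_\ell\subset Q$, and $\theta=0$ otherwise. There is a cyclic extension $k/Q$ of degree $\ell$ with the following property. If $\calC$ contains $\Z/\ell\Z\times\Gamma$, then every presentation of the form in Theorem~\ref{thm:general} has at least $d+|T|-1+\theta$ relators besides the conjugation relations.
\end{proposition}

\begin{proof}
Take $A=\F_\ell$, so that $\theta(A)=\theta$. Let $\Sigma\subset Q^\times/Q^{\times\ell}$ be the finite group $\Sel_{L^\perp}$ for the conditions $L_v=0$ at $v\in T$ and $L_v=H^1_{nr}$ elsewhere. No nontrivial element of $\Sigma$ becomes an $\ell$-th power in $Q(\mu_\ell)$, because $[Q(\mu_\ell):Q]$ is prime to $\ell$. So by Chebotarev's theorem there is a nonempty finite set $R_0$ of places $v\notin T$, with $v\nmid\ell$ and $\mu_\ell\subset Q_v$, such that $\Sigma$ injects into $\prod_{v\in R_0}Q_v^\times/Q_v^{\times\ell}$. The Grunwald--Wang theorem has no special case for prime exponent \cite[Ch.~IX, \S2]{NSW}. It therefore gives a cyclic extension $k/Q$ of degree $\ell$ that is ramified at $R_0$ and split at $T$.

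For this $k$, we have $D_v=1$ for $v\in T$, and $D_v\simeq\Z/\ell\Z\times\widehat\Z$ for $v\in R$. The group $\Hom(G,\F_\ell)$ is the Selmer group for the conditions $L_v=\Hom(D_v,\F_\ell)$. These contain the previous conditions, and $L_v=H^1(\calG_v,\F_\ell)$ for $v\in R_0$. So the dual Selmer group consists of elements of $\Sigma$ that are trivial at $R_0$, and it vanishes. By \eqref{eq:wiles},
\[
\dim\Hom(G,\F_\ell)=1-\theta+|R|-|T|.
\]
The maximal elementary abelian $\ell$-quotient of $\Pi_{d,n}$ has level $\calC$. So the homomorphisms $\Pi_{d,n}^{\calC}\to\F_\ell$ that respect the conjugation relations form a space of dimension $d+|R|$, whatever the $w_{v,j}$ are. Each further relator lowers this dimension by at most $1$. Hence at least $d+|R|-(1-\theta+|R|-|T|)=d+|T|-1+\theta$ of them are needed.
\end{proof}

For $\calC=\{\Z/\ell\Z\times\Gamma\}$, the group $G^{\calC}$ is an $\ell$-group, so $\epsilon=\theta$. This proves the last assertion of Theorem~\ref{thm:general}. Taking $\ell$ to divide $|\mu(Q)|$ shows that the term $\epsilon$ cannot be omitted.

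\end{document}
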